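\documentclass[a4paper]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\sign}{sign}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Nilpotent systems with homogeneous nonlinearities: \\ Stability and centers in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\noindent
Adding homogeneous polynomials of degree $n$ to a nilpotent linear vector field yields a classical family of planar systems with a degenerate equilibrium.
For this family, we solve the center--focus problem for all $n$.
We also determine the components of the center variety, characterize the global centers, and bifurcate limit cycles from centers.
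\end{abstract}


\section{Introduction}

A {\em nilpotent system with homogeneous nonlinearities} is a planar ODE $\dot x = y + P(x,y)$, $\dot y = Q(x,y)$, where $P$ and $Q$ are homogeneous polynomials of the same degree $n \ge 2$.
Nilpotent equilibria were already studied by Lyapunov~\cite{Lyapunov}, and a theorem of Andreev~\cite{Andreev58} tells when the nearby orbits turn around them.
Such an equilibrium is a center or a focus.
It is a center exactly when infinitely many focal values vanish, or, equivalently, when it has a local reversing symmetry, see Moussu~\cite{Moussu} and Berthier and Moussu~\cite{BM}.
These criteria do not say which members of a given family are centers.

For homogeneous nonlinearities, the centers were found by Andreev~\cite{Andreev53} for $n=3$ in 1953, by Sadovskii~\cite{Sadovskii} for $n=5$, and by Andreev, Sadovskii, and Tsikalyuk~\cite{AST} for $n=7$.
For an approach by inverse integrating factors, see~\cite{AGG}, and for the cyclicity of the origin, see~\cite{GS}.
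To the best of our knowledge, complete answers have been obtained only for a few small degrees, by computing focal values one degree at a time.

In this paper, we treat all degrees at once.
To each system we attach two polynomials $f$ and $F$ in one variable, and we read off the stability of the origin from the expansion of $F$ in fractional powers of $f$ (Section~\ref{sec:stability}).
We deduce that the origin is a center if and only if orbits turn around it and $f$ and $F$ are polynomials in a common polynomial of even degree (Section~\ref{sec:center}).
Hence the center variety has one component for each even divisor of $n+1$ (Subsection~\ref{subsec:components}).
We also decide which centers are global (Subsection~\ref{subsec:global}) and obtain small limit cycles (Subsection~\ref{subsec:limit}).
The method extends to systems with homogeneous components, for which we give a partial answer to a problem of Gasull~\cite{Gasull} (Section~\ref{sec:components}).

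Composition conditions for centers, and their derivation from L\"uroth's theorem, are familiar from the work of Cherkas~\cite{Cherkas} and Christopher~\cite{Christopher} on Li\'enard systems; for Abel equations, see~\cite{AL}.
The related center--focus problem at infinity for Li\'enard systems is studied in~\cite{CDKL}.
The idea of viewing the return map of a nilpotent equilibrium as a holonomy map is also known, see~\cite{BM}.
What we add is an exact formula, valid at every order, for the leading term of this map.
It is a quotient of Gamma values that never vanishes.

We begin by reducing the systems to an Abel equation and defining the coefficients in which our results are stated.


\section{Nilpotent systems with homogeneous nonlinearities} \label{sec:systems}

Let $P$ and $Q$ be real homogeneous polynomials of degree $n \ge 2$. We study the ODE
\begin{equation} \label{ode:nil}
\dot x = y + P(x,y), \qquad \dot y = Q(x,y) .
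\end{equation}
With a view to Section~\ref{sec:components}, we carry out the analytic part of the work for the more general ODE
\begin{equation} \label{ode:gen}
\dot x = A(x,y) + P(x,y), \qquad \dot y = Q(x,y) ,
\end{equation}
where $A$ is homogeneous of degree $k<n$ and $yA(x,y)>0$ for $y \neq 0$.
Then $k$ is odd, and the multiplicity $l$ of the factor $y$ in $yA$ is even.

The origin is {\em monodromic} if the nearby orbits turn around it.
Near the origin, the $y$-axis is crossed clockwise, and on the $x$-axis we have $\dot y = Q(1,0)\,x^n$.
Thus monodromy requires that
\begin{equation} \label{eq:mono}
n \text{ is odd} \quad \text{and} \quad Q(1,0)<0 .
\end{equation}
This condition is also sufficient, see Lemma~\ref{lem:passage}, and we assume it until the end of Section~\ref{sec:center}.
In particular, the ODE is invariant under $(x,y) \mapsto (-x,-y)$, and it is enough to follow the orbits through the upper half-plane.
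We put
\[
\nu = n-k, \qquad N = \nu + l, \qquad \mu = l/N \in (0,1).
\]
The integers $\nu$, $l$, $N$ are even, and $N \ge 4$.
For the ODE~\eqref{ode:nil}, $l=2$ and $N=n+1$.

\subsection{Abel form} \label{subsec:abel}

For $y>0$, let $u=x/y$ and $w=y^{-\nu}$.
Dividing the vector field by the positive function $y^{n-1}A(u,1)$, we get $\dot u = w+f(u)$, $\dot w = w\,g(u)$, that is, the Abel equation
\begin{equation} \label{ode:abel}
\frac{dw}{du} = \frac{w\, g(u)}{w+f(u)} ,
\end{equation}
where
\[
f(u) = \frac{P(u,1)-u\,Q(u,1)}{A(u,1)}, \qquad g(u) = -\nu \, \frac{Q(u,1)}{A(u,1)} .
\]
These rational functions have no real poles.
As $u \to \infty$, we have $f \sim \gamma^N u^N$ and $g \sim \nu \gamma^N u^{N-1}$ with some $\gamma>0$.

For the ODE~\eqref{ode:nil}, let $h=yP-xQ$ and $D=P_x+Q_y$. Euler's identity gives
\begin{equation} \label{eq:euler}
N P = h_y + xD, \qquad N Q = -h_x + yD .
\end{equation}
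Hence this ODE is determined by the two polynomials
\[
f(u) = h(u,1) \quad \text{and} \quad F(u) = \int_0^u D(v,1)\,dv .
\]
Here $f$ is an arbitrary polynomial of degree $N$ with positive leading coefficient, and $F$ is an arbitrary polynomial of degree at most $n$ with $F(0)=0$.
By~\eqref{eq:euler}, $g = \frac{\nu}{N}(f'-F')$.

\subsection{Expansions at infinity} \label{subsec:expansions}

The function
\[
t = f(u)^{-1/N} = \frac{1}{\gamma u} + O(u^{-2})
\]
is a local coordinate at $u=\infty$, and it is real for real $u$.
We expand
\[
\psi = \frac{g}{f'} = \sum_{j \ge 0} c_j t^j , \qquad c_0 = \frac{\nu}{N} = 1-\mu ,
\]
and write $\psi(t)$ for this series.
For the ODE~\eqref{ode:nil}, we also expand
\[
F = \sum_{j \ge 1} \lambda_j \, t^{j-N} .
\]
Since $\psi = \frac{\nu}{N}(1-dF/df)$ in this case,
\begin{equation} \label{eq:c_lambda}
c_j = -\frac{\nu}{N} \Big( 1-\frac{j}{N} \Big) \lambda_j \qquad (j \ge 1).
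\end{equation}

Near $u=\infty$, the ODE~\eqref{ode:abel} reads
\begin{equation} \label{ode:tw}
\frac{dw}{dt} = - \frac{N \psi(t)\, w}{t\,(1+wt^N)} .
\end{equation}
With $V = w/f = wt^N$ as the independent variable, it becomes
\begin{equation} \label{ode:tV}
\frac{dt}{dV} = \frac{t\,(1+V)}{N V\,(1+V-\psi(t))} .
\end{equation}
The linearization of~\eqref{ode:tV} along $t=0$ has the solution
\[
\theta(V) = V^{1/l} \, (1+V/\mu)^{1/N-1/l} .
\]


\section{Stability} \label{sec:stability}

It turns out that the coefficients $\lambda_1,\lambda_3,\lambda_5,\dots$ can take the place of the focal values.
Since $N$ is even, $j/N$ is not an integer for odd $j$.

\begin{thm} \label{thm:stability}
Consider the ODE~\eqref{ode:nil} with~\eqref{eq:mono}.
Suppose that $\lambda_j \neq 0$ for some odd $j$, and take the smallest such $j$.
Then the origin is a focus. It is
\begin{enumerate}[{\rm(a)}]
\item asymptotically stable if $\Gamma(2-j/N)\,\lambda_j<0$,
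\item repelling if $\Gamma(2-j/N)\,\lambda_j>0$.
\end{enumerate}
\end{thm}

For example, let $P=a_1x^2y+a_2xy^2+a_3y^3$ and $Q=-x^3+b_1x^2y+b_2xy^2+b_3y^3$.
Computing each coefficient under the assumption that the previous ones vanish, we get $\lambda_1=b_1/3$, $\lambda_3=a_2+3b_3$, and $\lambda_5=2b_3(a_1+b_2)$.
These are the quantities in Andreev's center conditions~\cite{Andreev53}.

We prepare the proof with two lemmas, both valid for the ODE~\eqref{ode:gen}.
Lemma~\ref{lem:gamma} describes a holonomy map $S$ of the complex equation~\eqref{ode:tV}, and Lemma~\ref{lem:passage} relates $S$ to the real orbits.

To define $S$, fix $R=100N$.
The substitution $V=\eta^l$, $t=\eta E$ turns~\eqref{ode:tV} into
\[
\frac{dE}{d\eta} = \frac{E}{\eta} \left( \frac{\mu\,(1+\eta^l)}{1+\eta^l-\psi(\eta E)} - 1 \right) ,
\]
which is holomorphic at $\eta=0$ because $c_0=1-\mu$.
For small complex $\ep$, the initial condition $E(0)=\ep$ therefore defines a solution
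\[
t(V,\ep) = \theta(V) \big( \ep + O(\ep^2) \big), \qquad 0<V\le R,
\]
of~\eqref{ode:tV} that is holomorphic in $\ep$.
For real $\ep \neq 0$, we have $y=|t|\,|E|^{l/\nu}$ and $x=uy$ along this solution.
So it is a piece of orbit in the upper half-plane which, for $V \to 0$, ends at the point
\[
p(\ep) = \big( \gamma^{-1} \sign(\ep) \, |\ep|^{l/\nu} ,\, 0 \big) .
\]
Write $t_\ep = t(R,\ep)$.
Starting from $t_\ep$, we continue the solution along $V=R\e^{\ii\varphi}$, $0 \le \varphi \le \pi N$, that is, $N/2$ times around the circle $|V|=R$.
We define the holomorphic germ $S$ by requiring that the final value be $t_{S(\ep)}$.
These turns change $\theta$ into $-\theta$, hence
\[
S(\ep) = -\ep \Big( 1+\sum_{j \ge 1} s_j \ep^j \Big) .
\]

\begin{lem} \label{lem:gamma}
Let $j$ be odd, $a=j/l$, $b=j/N$, and
\[
\kappa_j = \frac{2}{N} \, \mu^{a-2} \, \frac{\Gamma(a)\,\Gamma(1-b)}{\Gamma(a-b+2)} .
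\]
Then $s_j-\kappa_j c_j$ is a polynomial in $c_1,\dots,c_{j-1}$, and each of its monomials contains a factor $c_i$ with odd $i$.
Moreover, $\kappa_j$ is nonzero and has the sign of $\Gamma(1-b)$.
\end{lem}

\begin{proof}
Let $L$ be the path that runs from $0$ to $R$, then $N/2$ times around the circle, and then back to $0$.
Along $L$, write $t=\theta\tau$.
Then $\tau$ starts at $\ep$, ends at $-S(\ep)$, and satisfies
\[
\frac{1}{\tau} \frac{d\tau}{dV} = \frac{1+V}{NV} \sum_{q \ge 1} \frac{\big( \sum_{i \ge 1} c_i \theta^i \tau^i \big)^q}{(V+\mu)^{q+1}} .
\]
The coefficients are integrable at $V=0$, since $\theta=O(V^{1/l})$.
We solve this equation order by order in $\ep$.
If $c_i$ is given the weight $i$, then $s_j$ is a weighted homogeneous polynomial of weight $j$.
As $j$ is odd, every monomial has a factor of odd weight.
The coefficient of $c_j$ is $J(b)/N$, where
\[
J(\beta) = \mu^{-2} \int_L V^{a-1} (1+V) (1+V/\mu)^{\beta-a-2} \, dV .
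\]

The function $J$ is entire in $\beta$ and does not change when $R$ is increased.
The turns multiply the integrand by $\e^{\pi \ii N \beta}$.
For $\operatorname{Re}\beta<1$, their contribution to the integral tends to zero as $R \to \infty$, and the substitution $V=\mu z$ gives
\begin{align*}
J(\beta) &= (1-\e^{\pi \ii N \beta}) \, \mu^{a-2} \int_0^\infty z^{a-1}(1+\mu z)(1+z)^{\beta-a-2}\,dz \\
&= (1-\e^{\pi \ii N \beta}) \, \mu^{a-2} \, \big[ B(a,2-\beta) + \mu B(a+1,1-\beta) \big] \\
&= (1-\e^{\pi \ii N \beta}) \, \mu^{a-2} \, \frac{\Gamma(a)\,\Gamma(1-\beta)}{\Gamma(a-\beta+2)} \, (1-\beta+\mu a) ,
\end{align*}
where $B$ is the Beta function.
By analytic continuation, the last formula holds for all non-integer $\beta$.
For $\beta=b$, we have $\e^{\pi \ii N b}=-1$ and $\mu a=b$, so $J(b)/N=\kappa_j$.
The last claim follows from $a>b>0$.
\end{proof}

Next, we choose $t_0>0$ so small that, on a neighborhood of the disk $|t| \le t_0$, the function $t$ is a coordinate and $|\psi| \le 1$.
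In the variable $z=1/w$, the ODE~\eqref{ode:abel} reads $dz/du=-z^2g/(1+zf)$.
Consequently, continuing its solutions along a fixed path in the $u$-plane that avoids the poles of $f$ and $g$ defines a map $w \mapsto w+O(1)$, given by a convergent Laurent series for large complex $w$.
We need three such maps, all for paths from the point $t=-t_0$ to the point $t=t_0$:
\begin{itemize}
\item $T_0$, along the real segment in the $u$-plane,
\item $T_+$ and $T_-$, along the half-circles $t=-t_0\e^{\pm\ii\varphi}$, $0\le\varphi\le\pi$.
\end{itemize}
For the ODE~\eqref{ode:nil}, the functions $f$ and $g$ are polynomials. The three paths are then homotopic, and
\begin{equation} \label{eq:T}
T_0=T_+=T_- .
\end{equation}

Let $\Sigma_\pm$ be the set of sufficiently small $\ep \neq 0$ with $|\arg(\pm\ep)|<1/N$.
The symbol $\asymp$ means that each side is bounded by a constant multiple of the other.

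\begin{lem} \label{lem:passage}
There are holomorphic functions $W_\pm$ on $\Sigma_\pm$, with $|\arg W_\pm|<2$, that have the following properties.
\begin{enumerate}[{\rm(a)}]
\item $|W_\pm(\ep)| \asymp |\ep|^{-N}$ and $|\log W_\pm(\ep)-\log W_\pm(\ep')| \asymp |\log(\ep/\ep')|$ for $\ep,\ep' \in \Sigma_\pm$.
In particular, $W_\pm$ is injective.
\item $W_+(S^{\pm1}(\ep)) = T_\pm(W_-(\ep))$ whenever $\ep \in \Sigma_-$ and $S^{\pm1}(\ep) \in \Sigma_+$.
\item For small $\ep_0<0$, the orbit from $p(\ep_0)$ passes through the upper half-plane to a point $p(\ep_1)$ with $\ep_1>0$, and
\[
W_+(\ep_1)=T_0(W_-(\ep_0)) .
\]
This arc shrinks to the origin as $\ep_0 \to 0$.
\end{enumerate}
\end{lem}

\begin{proof}
For small $\ep \neq 0$, let $w_\ep=R\,t_\ep^{-N}$, and let $w(t)$ be the solution of~\eqref{ode:tw} with $w(t_\ep)=w_\ep$.
We first extend it to the region
\[
\Omega_\ep = \{\, t \mid 2^{-1/N}|t_\ep| \le |t| \le t_0, \ |\arg(t/t_\ep)| \le 2\pi \,\}
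\]
on the Riemann surface of the logarithm.
As long as $|wt^N| \ge 2$, we have $|dw/dt| \le 2N|t|^{-N-1}$.
Every point of $\Omega_\ep$ is reached from $t_\ep$ by a radial segment followed by a circular arc, and integration along this path gives
\begin{equation} \label{eq:w_bound}
|w-w_\ep| \le (4+8\pi N)\,|t_\ep|^{-N} < \tfrac12 |w_\ep| .
\end{equation}
In turn, \eqref{eq:w_bound} implies $|wt^N| \ge R/4>2$.
Hence $w(t)$ is holomorphic on all of $\Omega_\ep$ and satisfies~\eqref{eq:w_bound} there.
For $|\arg(\pm\ep)|<\pi/2$, we define $W_\pm(\ep)=w(\pm t_0)$, taken on the sheet where $|\arg(\pm t_0/t_\ep)|<\pi$.

(a) By~\eqref{eq:w_bound}, $|\log(W_\pm/w_\ep)| \le \log 2$.
Apply Cauchy's estimate on disks of radius $1$ in the variable $\log\ep$.
Since $w_\ep=R\,\theta(R)^{-N}\ep^{-N}(1+O(\ep))$ and $N$ is even, we obtain
\[
|W_\pm| \asymp |\ep|^{-N}, \qquad |\arg W_\pm|<2, \qquad \left| \frac{d\log W_\pm}{d\log\ep} + N \right| \le 1
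\]
on $\Sigma_\pm$.
The sector is convex in the variable $\log\ep$, so integration along segments proves~(a).

(b) Along the $N/2$ turns, taken in either direction, the solution of~\eqref{ode:tV} satisfies
\[
t/t_\ep = \theta(V)/\theta(R)+O(\ep) = \e^{\pm\ii\varphi/N}(1+\zeta), \qquad |\zeta| \le 3/R .
\]
It thus stays in $\Omega_\ep$.
As~\eqref{ode:tw} and~\eqref{ode:tV} have the same integral curves, $w(t)=Vt^{-N}$ all along.
At the endpoint, this says that $w(t_{\ep'})=w_{\ep'}$ for $\ep'=S^{\pm1}(\ep)$, on the sheet where $\arg(t/t_\ep)$ is close to $\pm\pi$.
The value of $w(t)$ at $t_0$ on this sheet is therefore $W_+(\ep')$.
The same value arises from $w(-t_0)=W_-(\ep)$ by continuation along a half-circle, so it equals $T_\pm(W_-(\ep))$.

(c) For real $\ep$, the functions $W_\pm$ are positive and continuous, and they tend to infinity as $\ep \to 0$.
So there is an $\ep_1>0$ with $W_+(\ep_1)=T_0(W_-(\ep_0))$, and $\ep_1 \asymp |\ep_0|$ by~(a).
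The following real pieces join to form an integral curve from $p(\ep_0)$ to $p(\ep_1)$:
the solution $t(V,\ep_0)$, the solution of~\eqref{ode:tw} from $t_{\ep_0}$ to $-t_0$, the solution of~\eqref{ode:abel} along the real segment, the solution of~\eqref{ode:tw} from $t_0$ to $t_{\ep_1}$, and the solution $t(V,\ep_1)$.
On all pieces, $w>0$ and $w+f>0$.
Hence the curve is an orbit in the upper half-plane, along which $u$ increases.
The first and the last piece shrink to the origin, since $E=O(\ep_0)$ on them.
On the other three, $1/w=O(|\ep_0|^N)$ and $u=O(|\ep_0|^{-1})$, so that $y=O(|\ep_0|^{N/\nu})$ and $x=O(|\ep_0|^{l/\nu})$.
\end{proof}

The arcs in (c) depend continuously on $\ep_0$.
Together with their images under $(x,y)\mapsto(-x,-y)$, they fill a punctured neighborhood of the origin.
The first return map is the second iterate of the increasing map $|\ep_0| \mapsto \ep_1$.
In particular, the orbit through $p(\ep_0)$ is closed if and only if $\ep_1=-\ep_0$.

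\begin{proof}[Proof of Theorem~\ref{thm:stability}]
By~\eqref{eq:T} and Lemma~\ref{lem:passage},
\begin{equation} \label{eq:half_return}
\ep_1=S(\ep_0)=S^{-1}(\ep_0)
\end{equation}
for small $\ep_0<0$. Thus $S$ is an involution.
If $s_i$ is its first nonzero coefficient, then $S(S(\ep))=\ep\,(1+(1+(-1)^i)s_i\ep^i+\cdots)$, and so $i$ is odd.
By Lemma~\ref{lem:gamma} and~\eqref{eq:c_lambda}, the first nonzero coefficient of odd index is $s_j=\kappa_jc_j$.
Therefore
\[
\ep_1 = |\ep_0| \left( 1 + \frac{\nu}{N}\Big(1-\frac jN\Big) \kappa_j \lambda_j \, |\ep_0|^j + O(|\ep_0|^{j+1}) \right) .
\]
Finally, $(1-j/N)\,\kappa_j$ has the sign of $\Gamma(2-j/N)$.
\end{proof}


\section{The center problem} \label{sec:center}

The origin is a {\em center} if it has a punctured neighborhood filled with closed orbits.
Throughout this section, we consider the ODE~\eqref{ode:nil} with~\eqref{eq:mono}, so $N=n+1$.
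We first exhibit families of centers and then show that there are no others.

\subsection{First integrals} \label{subsec:first}

Let $m$ be an even divisor of $N$, and let $r=N/m$.
We consider the systems with
\[
f=\tilde f(\phi) \quad \text{and} \quad F=\tilde F(\phi)
\qquad \textbf{(case $\boldsymbol{C_m}$)}
\]
for some real polynomials $\tilde f$, $\tilde F$, $\phi$ with $\deg\phi=m$.
Then $\deg\tilde f=r$ and $\deg\tilde F\le r-1$.

By~\eqref{eq:euler}, the orbits are the integral curves of the form
\[
\omega=(y+P)\,dy-Q\,dx = y\,dy+\frac1N \big[\, dh+D\,(x\,dy-y\,dx) \,\big] .
\]
Let $X=y^m\phi(x/y)$, $Z=y^2$, and $Y=Z^{m/2}$. Then
\[
h=Y^r\tilde f(X/Y), \qquad D\,(x\,dy-y\,dx)=Y^{r-2}\tilde F'(X/Y)\,(X\,dY-Y\,dX) .
\]
Hence $\omega$ is the pull-back of a polynomial form in $X$ and $Z$.
This form does not vanish at $X=Z=0$, where the coefficient of $dZ$ is $1/2$.
It thus has a local analytic first integral, which pulls back to a nonconstant analytic first integral of the ODE~\eqref{ode:nil}.
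A monodromic equilibrium with such an integral is a center.

The two extreme cases are familiar.
Case $C_N$ means $F=0$, that is, the system is Hamiltonian.
Case $C_2$ means that $f$ and $F$ are symmetric about some point $u_0$, that is, the system is reversible with respect to the reflection $(x,y)\mapsto(2u_0y-x,y)$.
Up to sign, these are the only linear reflections that reverse the linear part of~\eqref{ode:nil}.
So $C_2$ consists of all the linearly reversible systems.

\subsection{Main result} \label{subsec:main}

\begin{thm} \label{thm:center}
For the ODE~\eqref{ode:nil} with~\eqref{eq:mono}, the following are equivalent:
\begin{itemize}
\item[\rm 1.] The origin is a center.
\item[\rm 2.] $\lambda_j=0$ for all odd $j \le n^2$.
\item[\rm 3.] The system belongs to case $C_m$ for some even divisor $m$ of $n+1$.
\end{itemize}
\end{thm}

\begin{proof}
1 $\Rightarrow$ 2: This follows from Theorem~\ref{thm:stability}.

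2 $\Rightarrow$ 3:
We first show that $\lambda_j=0$ for all odd $j$.
Otherwise, let $j$ be the smallest odd index with $\lambda_j \neq 0$.
The roots of $f(u)=t^{-N}$ are $u(\xi t)$ with $\xi^N=1$.
Consider the $N(N-1)$ differences
\[
F(u(\xi t))-F(u(\xi' t)), \qquad \xi \neq \xi' .
\]
Their elementary symmetric functions are polynomials in $t^{-N}$.
One of these functions is the product of all differences that do not vanish identically.
This product is thus a nonzero polynomial in $t^{-N}$ and does not tend to zero as $t \to 0$.
The $N$ differences with $\xi'=-\xi$ have exact order $t^{j-N}$, and the other $N(N-2)$ are $O(t^{-n})$.
It follows that $j-N \le (N-2)\,n$, that is, $j \le n^2+1$.
Since $j$ and $n$ are odd, $j \le n^2$, contrary to statement~2.

Let $K \subset \R(u)$ be the field of rational functions whose expansion in $t$ is even.
It contains $f=t^{-N}$ and, as we have just seen, $F$.
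By L\"uroth's theorem, $K=\R(\phi)$ for some $\phi \in \R(u)$.
After a real M\"obius transformation of $\phi$, we may assume that $\phi(\infty)=\infty$.
Write $f=\tilde f(\phi)$.
Then $\tilde f(\infty)=\infty$, so every pole of $\phi$ is a pole of $f$, and $\phi$ is a polynomial.
A finite pole of $\tilde f$ would now produce a finite pole of $f$.
Thus $\tilde f$ is a polynomial, and in the same way every polynomial in $K$, in particular $F$, is a polynomial in $\phi$.
The degree of $\phi$ divides $N$, and it is even because $\phi \in K$.

3 $\Rightarrow$ 1: See Subsection~\ref{subsec:first}.
\end{proof}

\subsection{Components of the center variety} \label{subsec:components}

The systems~\eqref{ode:nil} with~\eqref{eq:mono} form a half-space in $\R^{2N}$.
We call its subset of systems with a center the {\em center variety}.

\begin{cor} \label{cor:components}
The irreducible components of the center variety are the sets $C_m$, where $m$ runs through the even divisors of $N$, and
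\[
\dim C_m=m-1+2N/m .
\]
All centers of degree $n$ are Hamiltonian or linearly reversible if and only if $(n+1)/2$ is prime.
\end{cor}

\begin{proof}
We may normalize $\phi$ to be monic with $\phi(0)=0$.
Then $f/\gamma^N=\phi^r+O(u^{N-m})$, which successively determines the coefficients of $\phi$ as polynomials in those of $f/\gamma^N$.
The condition that $f$ and $F$ be polynomials in this $\phi$ is algebraic.
Hence $C_m$ is closed, and it is parametrized bijectively by the $(m-1)+(r+1)+(r-1)$ free coefficients of $\phi$, $\tilde f$, and $\tilde F$.
So it is irreducible of the stated dimension.

To exclude inclusions, let
\begin{equation} \label{eq:witness}
\phi=u^m+u, \qquad f=\phi^r, \qquad F=\begin{cases} \phi & \text{if } m<N, \\ 0 & \text{if } m=N. \end{cases}
\end{equation}
The critical points $u$ of $\phi$ are nondegenerate, and their critical values $(1-1/m)\,u$ are distinct.
By contrast, a composition of two polynomials of degree at least two has a degenerate critical point or a repeated critical value, as one sees from the preimages of a critical point of the outer polynomial.
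Thus $\phi$ is indecomposable, and the system~\eqref{eq:witness} lies in no $C_{m'}$ with $m' \neq m$.
The last claim follows, since $2$ and $N$ are the only even divisors of $N$ exactly when $N/2$ is prime.
\end{proof}

Table~\ref{table:cases} lists the components for some degrees.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c||l|l|c|}
\hline
$n$ & components & dimensions & limit cycles \\
\hline\hline
3 & $C_2, C_4$ & $5, 5$ & 2 \\ \hline
5 & $C_2, C_6$ & $7, 7$ & 4 \\ \hline
7 & $C_2, C_4, C_8$ & $9, 7, 9$ & 8 \\ \hline
9 & $C_2, C_{10}$ & $11, 11$ & 8 \\ \hline
11 & $C_2, C_4, C_6, C_{12}$ & $13, 9, 9, 13$ & 14 \\ \hline
15 & $C_2, C_4, C_8, C_{16}$ & $17, 11, 11, 17$ & 20 \\ \hline
\end{tabular}
\caption{Components of the center variety of the ODE~\eqref{ode:nil}.
The last column shows the number of small limit cycles provided by Proposition~\ref{prop:cycles}.} \label{table:cases}
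\end{center}
\end{table}

\subsection{Global centers} \label{subsec:global}

A center at the origin is {\em global} if every other orbit is closed and surrounds it.
In this subsection, we regard $\psi=\frac{n-1}{n+1}\,(1-F'/f')$ as a rational function of $u$.

\begin{thm} \label{thm:global}
A center of the ODE~\eqref{ode:nil} at the origin is global if and only if
\begin{enumerate}[{\rm(i)}]
\item $f \ge 0$ on $\R$, and
\item $\limsup_{u \to u_0} \psi \le 1$ at every real zero $u_0$ of $f$.
\end{enumerate}
\end{thm}

\begin{proof}
If $f(u_1)<0$, then the ray $u=u_1$ is crossed anticlockwise far from the origin, whereas the $x$-axis is crossed clockwise.
So no closed orbit surrounds a large disk, and (i) is necessary.

Assume (i).
The orbits in the upper half-plane are then the graphs of the positive solutions of~\eqref{ode:abel}.
Since $|dw/du| \le |g|$, such a solution can end at a finite point $u_0$ only if $w \to 0$.
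By uniqueness for the solution $w=0$, this requires $f(u_0)=0$.
On either side of $u_0$, we use $\sigma=-\log f \to \infty$ as the independent variable, and $V=w/f$ satisfies
\begin{equation} \label{eq:sigma}
\frac{d\log V}{d\sigma}=1-\frac{\psi}{1+V} .
\end{equation}

If (ii) fails, then $\psi \ge 1+\delta$ on one side of some $u_0$, with $\delta>0$.
The inequality $V<\delta$ is preserved as $\sigma$ grows, so there is a solution with $w \to 0$.
This is an unbounded orbit.

If (ii) holds, then $\psi \le 1+C|u-u_0| \le 2$ near $u_0$, for some $C>0$.
Suppose that $w \to 0$ as $u \to u_0$.
From $dw/df=\psi V/(1+V) \le 2$, we get $V \le 2$.
On the other hand, the right-hand side of~\eqref{eq:sigma} is at least $V/(1+V)-C|u-u_0|$, and $|u-u_0|$ is integrable in $\sigma$.
Hence $V$ is bounded away from zero and then tends to infinity, a contradiction.
So all positive solutions are defined for all $u \in \R$.

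As $u \to \pm\infty$, we have $\sigma \to -\infty$ and $\psi \to c_0<1$, so \eqref{eq:sigma} gives $V=O(|u|^{-\delta})$ for some $\delta>0$.
Therefore
\[
\frac{d\log|x|}{du}=\frac1u-\frac{g}{\nu f\,(1+V)}=\frac{V}{u\,(1+V)}+O(u^{-2})
\]
is integrable. Thus $x$ has a finite nonzero limit, and $y=x/u \to 0$.
Every orbit in the upper half-plane therefore joins the negative to the positive $x$-axis.
The resulting transition map is analytic and equals $x \mapsto -x$ near the origin, hence everywhere.
\end{proof}

\subsection{Limit cycles} \label{subsec:limit}

Lemma~\ref{lem:gamma} also controls perturbations of a center.
The smaller the component, the more limit cycles we obtain.

\begin{prop} \label{prop:cycles}
Let $m<N$ be an even divisor of $N$.
Arbitrarily close to the system~\eqref{eq:witness}, there are systems~\eqref{ode:nil} with at least
\[
2N-m-2N/m
\]
limit cycles in any prescribed neighborhood of the origin.
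\end{prop}

\begin{proof}
Perturb $(f,F)$ to $(f+\delta f_1,F+\delta F_1)$, where $f_1$ and $F_1$ have degree at most $n$ and $F_1(0)=0$.
At fixed $t$, the derivative of the perturbed $F$ with respect to $\delta$ at $\delta=0$ is
\[
F_1-f_1\,\frac{F'}{f'}=\frac{U}{r\phi^{r-1}}, \qquad U=r\phi^{r-1}F_1-f_1 .
\]
Division with remainder by $u\phi^{r-1}$ shows that $U$ ranges over all polynomials of degree less than $2N-m$.
The field $K$ from the proof of Theorem~\ref{thm:center} contains $\phi=t^{-m}$.
Since $\phi$ is indecomposable, $K=\R(\phi)$.
Hence the derivatives of all $\lambda_j$ with odd $j$ vanish if and only if $U$ is a combination of $1,\phi,\dots,\phi^{2r-2}$.
So there is a space of directions $(f_1,F_1)$ of dimension
\[
\rho=(2N-m)-(2r-1)
\]
such that, in each nonzero direction, some $\lambda_j$ with odd $j$ has a nonzero derivative.
For the first such $j$, the same is true of $s_j$, by~\eqref{eq:c_lambda} and Lemma~\ref{lem:gamma}.

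The constants in Section~\ref{sec:stability} can be chosen locally uniformly in $(f,F)$, and $S$ depends analytically on these parameters.
The derivatives $\partial_\delta S|_{\delta=0}$ thus form a $\rho$-dimensional space of real analytic functions of $\ep$.
Using a basis with distinct orders of vanishing at zero, we find a member with $\rho-1$ sign changes in any given small interval $(-\ep^*,0)$.
For the corresponding direction and small $\delta \neq 0$, the function
\[
S(\ep)+\ep=\delta\,\partial_\delta S|_{\delta=0}+O(\delta^2)
\]
has at least $\rho-1$ isolated zeros there.
By~\eqref{eq:half_return}, they correspond to distinct limit cycles.
\end{proof}

The choice $m=2$ gives $n-1$ limit cycles in every odd degree.
For $N=2r^2$ and $m=2r$, we get $2n-O(\sqrt n)$ of them.
We do not know the exact cyclicity of the origin.


\section{Systems with homogeneous components} \label{sec:components}

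Finally, we turn to the ODE
\begin{equation} \label{ode:hom}
\dot x=A(x,y), \qquad \dot y=Q(x,y) ,
\end{equation}
where $A$ and $Q$ are nonzero homogeneous polynomials of degrees $1 \le k<n$.
Limit cycles of such systems are studied in~\cite{CGM}, and the description of their centers is among the open problems in~\cite{Gasull}.

For the ODE~\eqref{ode:gen}, the functions $f$ and $g$ may have complex poles, and \eqref{eq:T} can fail.
A parity argument replaces it.

\begin{prop} \label{prop:even}
If the origin is a center of the ODE~\eqref{ode:gen}, then $c_j=0$ for all odd $j$.
\end{prop}

\begin{proof}
A center satisfies~\eqref{eq:mono}.
By Lemma~\ref{lem:passage}~(c), $W_+(-\ep)=T_0(W_-(\ep))$ for small $\ep<0$, and hence on $\Sigma_-$.
For small $\ep<0$, let $\ep'=-S(\ep)$ and $\ep''=-S^{-1}(\ep')$.
Both lie in $\Sigma_-$, and two applications of Lemma~\ref{lem:passage}~(b) give
\[
W_-(\ep'')=G(W_-(\ep)), \qquad G=T_0^{-1}\circ T_-\circ T_0^{-1}\circ T_+ .
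\]
Either $G$ is the identity, or $|G(w)/w-1| \asymp |w|^{-q}$ for some integer $q \ge 1$.
By Lemma~\ref{lem:passage}~(a), either $\ep''=\ep$, or $|\ep''/\ep-1| \asymp |\ep|^{Nq}$.

Suppose that $j$ is the smallest odd index with $c_j \neq 0$.
By Lemma~\ref{lem:gamma},
\[
S(-\ep)-S(-\ep'')=S(-\ep)+S(\ep)=-2\kappa_jc_j\,\ep^{j+1}+O(\ep^{j+2}) ,
\]
so that $|\ep''/\ep-1| \asymp |\ep|^j$.
This is impossible, since $j$ is odd and $Nq$ is even.
\end{proof}

\begin{thm} \label{thm:hom}
Suppose that $A(u,1)$ has no multiple real root.
Then the origin is a center of the ODE~\eqref{ode:hom} if and only if, possibly after reversing time,
\begin{enumerate}[{\rm(i)}]
\item $yA>0$ for $y \neq 0$, $n$ is odd, $Q(1,0)<0$, and
\item $Q/A$ is an odd function of $x$.
\end{enumerate}
\end{thm}

\begin{proof}
Let the origin be a center.
Near the origin, a ray on which $yA \neq 0$ is crossed in one angular direction only, given by the sign of $yA$.
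Hence $yA$ does not change sign.
By the assumption on its roots, $A(u,1)$ has no real root at all.
After reversing time if necessary, we have an ODE~\eqref{ode:gen} with $P=0$, and (i) follows from~\eqref{eq:mono}.
Since $P=0$, we have $g=\nu f/u$ and
\[
\psi=\frac{\nu f}{uf'}=-\frac{\nu}{N}\,\frac{t}{u}\,\frac{du}{dt} .
\]
By Proposition~\ref{prop:even}, this is even in $t$.
So $\log(tu)$ is even, and $u$ is an odd function of $t$.
Then $t$ is odd in $u$, and $f=t^{-N}=-u\,Q(u,1)/A(u,1)$ is even, which gives~(ii).

Conversely, assume (i) and (ii).
The arcs from Lemma~\ref{lem:passage}~(c) are graphs of solutions of $dy/dx=Q/A$ that cross the $y$-axis.
By (ii), they are symmetric about this axis. Hence $\ep_1=-\ep_0$.
\end{proof}

Theorem~\ref{thm:hom} does not settle Gasull's problem completely.
If $A(u,1)$ has real roots of even multiplicity, the origin can still be monodromic, but $f$ has real poles and our parity argument does not apply.
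We leave open whether all centers are reversible in this case as well.


\end{document}
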